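\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FE}{\mathcal{FE}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\na}{\nabla}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[The Goursat problem for Lipschitz metrics]{The Goursat problem for Lipschitz metrics and its exact Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}
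\keywords{wave equation, Lipschitz metric, partial Cauchy hypersurface, Goursat problem, trace space}
\subjclass[2020]{35L05, 35L15, 58J45}

\begin{document}

\begin{abstract}
We solve the initial value problem for linear wave equations on globally hyperbolic manifolds with locally Lipschitz metric and locally bounded lower order coefficients.
The data are given on an arbitrary partial Cauchy hypersurface, which may be spacelike, characteristic or of mixed type.
In the spatially compact case this proves a statement proposed by H\"ormander in 1990.

For sufficiently H\"older continuous lower order coefficients, the problem is well posed in spaces of finite $k$-energy for $1\le k<3/2$, and we identify the space of data.
For every other $k$ this fails already in two-dimensional Minkowski space.
For smooth metrics, the past compactness assumed by B\"ar and Tagne Wafo turns out to be necessary for well-posedness without support conditions.
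\end{abstract}

\maketitle

\section*{Introduction}

A wave on a Lorentz manifold can be prescribed by its values and its normal derivative on a spacelike hypersurface, or by its values alone on a lightlike one.
The second possibility, the Goursat problem, underlies conformal scattering theory \cite{NT} and some constructions in quantum field theory \cite{GW}.
The hypersurfaces which occur are seldom smooth, and in scattering theory the metric need not be smooth either \cite{N}.
We ask how much regularity is needed and in which Sobolev spaces the problem is well posed.

Let $P$ be a wave operator on a vector bundle over a globally hyperbolic manifold $(M,g)$, and let $\Sigma$ be a partial Cauchy hypersurface.
Our starting point is a theorem of B\"ar and Tagne Wafo \cite[Thm.~23]{BT}.
It assumes that $g$ and $P$ are smooth, that $\Sigma$ is characteristic and that $J^+(\Sigma)$ is past compact.
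It provides a solution of $Pu=f$, $u|_\Sigma=u_0$ of finite $1$-energy, unique on $J^+(\Sigma)$.
The permitted $u_0$ are by definition the restrictions of finite energy sections, and no other Sobolev exponent is treated.

Our main result is Theorem~\ref{thm:main}.
It requires only that $g$ be locally Lipschitz, and it allows $\Sigma$ to be of any causal type.
For $1\le k<3/2$, it says that assigning to $u$ its data on $\Sigma$ and $Pu$ is an isomorphism from the sections of finite $k$-energy onto an explicit space, as long as supports lie in a past compact future set.
For $k=1$ the lower order coefficients need only be locally bounded.
For $k>1$ they are assumed H\"older continuous of exponent greater than $k-1$, with the principal part written in nondivergence form.
If $\Sigma$ is characteristic, the data space is $H^1_{\rm loc}(\Sigma)$ for $k=1$.
For $k>1$ it is described by jets along $\Sigma$, and it contains $H^{2k-1}_{\rm loc}$ in a graph parametrization (Corollary~\ref{cor:goursat}).

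The range of exponents is exact.
In the smooth setting of \cite{BT}, uniqueness can fail for all $k<1$ (Example~\ref{ex:low}) and existence can fail for all $k\ge3/2$ (Example~\ref{ex:high}).
If the metric is smooth, the support condition can be omitted precisely when $J^+(\Sigma)$ is past compact (Theorem~\ref{thm:necessary}).
We do not know whether this necessity persists for Lipschitz metrics.
The Lipschitz condition itself cannot be relaxed to H\"older continuity: by \cite{CDS}, even the spacelike Cauchy problem with smooth data may then have no solution.

For smooth coefficients, $k=1$ and compact Cauchy hypersurfaces of mixed type, the isomorphism is due to H\"ormander \cite{H90}.
He closed his paper with the remark that Lipschitz metrics and bounded lower order coefficients should be its proper generality.
Nicolas \cite{N} proved this for level sets of the time function.
He also treated totally characteristic hypersurfaces, assuming in addition that the first derivatives of the metric and the first order coefficients are continuous in space.
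We know of no proof of the full statement; it is Theorem~\ref{thm:hormander} below.
Higher regularity is classical for piecewise smooth hypersurfaces \cite{MS,R}, and the exponent $2k-1$ appears for integer $k$ in \cite{MS}.
For a class of smooth lightlike hypersurfaces, Lupo \cite{L} moved the past compactness condition from the hypersurface to the supports, as we do.
He obtained two-sided solutions in $H^s_{\rm loc}$, $s<3/2$, from smooth data and proved uniqueness for $s>1/2$.
By Example~\ref{ex:low}, this uniqueness does not extend to Lipschitz hypersurfaces.

We use H\"ormander's formula for the energy flux.
From \cite{BT} we take the doubling construction and the idea of solving with a source cut off along $\Sigma$.
From \cite{N} we take the use of $H^2$-solutions of the principal part.
By Friedrichs' lemma, the flux estimate extends to all $u\in H^1$ with $Pu\in L^2$, and this settles the case $k=1$.
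For $k>1$, the intersections of $J^+(\Sigma)$ with time slices can be very irregular, so we cannot treat the cutoff slice by slice.
Instead we estimate waves whose source lies in a thin layer along $\Sigma$.

The first section fixes notation and introduces the function spaces.
The second contains the energy estimate, traces and uniqueness.
The third solves the problem on spatially compact manifolds.
The fourth contains the general theorem and the results on its optimality.
An approximation lemma is proved in the appendix.

\section{Preliminaries}

\subsection{Globally hyperbolic manifolds}
Let $M$ be a smooth manifold of dimension $n+1\ge2$ with a timeoriented, locally Lipschitz Lorentz metric $g$ of signature $(-+\cdots+)$.
We assume it to be globally hyperbolic in the sense of \cite{S}.
We need the following facts from causality theory, see \cite{CG,Mi,S}.

The sets $I^\pm(A)$ are open and can be defined using piecewise smooth timelike curves.
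They satisfy $I^\pm(J^\pm(A))=J^\pm(I^\pm(A))=I^\pm(A)$.
There is a smooth function $t:M\to\R$, increasing to the future and with $dt$ timelike, which maps every inextensible causal curve onto $\R$.
For compact $K$, the sets $J^\pm(K)$ are closed and meet each slab $t^{-1}([a,b])$ in a compact set.

A closed set $A$ is \emph{past compact} if all the sets $A\cap J^-(p)$, $p\in M$, are compact.

We fix $t$ and a smooth timelike vector field on which $dt$ equals $1$.
Its flow identifies $M$ with $\R\times X$ and the field with $\partial_t$.
With Greek indices referring to $X$, the inverse metric satisfies
\begin{equation}\label{eq:g}
g^{00}<0,\qquad (g^{\alpha\beta})\text{ is positive definite.}
\end{equation}
Conversely, if $X$ is compact, every locally Lipschitz symmetric tensor with \eqref{eq:g} defines a globally hyperbolic metric for which $t$ is as above.

\subsection{Partial Cauchy hypersurfaces}
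For a locally Lipschitz function $\phi:X\to\R$ put
\[
\mu(x):=-g^{-1}|_{(\phi(x),x)}(dt-d\phi,dt-d\phi).
\]
We call $\phi$ \emph{admissible} if $\mu\ge0$ almost everywhere.
This is equivalent to achronality of the graph.
Indeed, an achronal graph has no timelike tangent vectors.
Conversely, if $\mu\ge0$, then $t-\phi$ increases strictly along a future-directed piecewise smooth timelike curve near any of its zeros, as one sees by mollifying $\phi$.
Constants are admissible, and so are the maximum and the minimum of two admissible functions.

If $I^+(F)\subset F$, put $\phi_F(x):=\inf\{s\mid(s,x)\in F\}\in[-\infty,\infty]$.
The truncation $\phi_F^{a,b}:=\max(a,\min(b,\phi_F))$ has an achronal graph.
Since directions close to $\partial_t$ are timelike, it is locally Lipschitz, hence admissible.

As in \cite{BT}, a \emph{partial Cauchy hypersurface} is a closed achronal topological hypersurface $\Sigma\subset M$.
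Let $\phi:=\phi_{I^+(\Sigma)}$.
Then $I^+(\Sigma)=\{t>\phi\}$, and $\Sigma$ is the graph of $\phi$ over a set $U\subset X$, which is open by invariance of domain.
Thus $\Sigma$ is open and closed in the graph of $\phi$.
A future-directed causal curve from $\Sigma$ stays in this graph until it enters $I^+(\Sigma)$.
Hence
\[
N:=J^+(\Sigma)=\Sigma\cup I^+(\Sigma).
\]
The set $N$ is relatively closed in the open set $\tilde M:=I^+(\Sigma)\cup(\R\times U)$.
We call $\Sigma$ \emph{characteristic} if $\mu=0$ almost everywhere on $U$.

\subsection{Wave operators}
Let $S\to M$ be a smooth real or complex vector bundle, identified with the pull-back of a bundle over $X$.
Over $X$ we choose a smooth Riemannian metric, a bundle metric and a compatible connection $\nb$.
Norms, integrals, divergences and the connection $\na=(\partial_t,\nb)$ on $M$ refer to the resulting smooth product structure, not to $g$.
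We write $Du:=(u,\na u)$ and $\Db u:=(u,\nb u)$.

A \emph{wave operator} is an operator
\[
P=P_0+R,\qquad P_0=-g^{ij}\na_i\na_j,
\]
where $R$ is a differential operator of first order with coefficients in $L^\infty_{\rm loc}$.
It maps $H^1_{\rm loc}$ to $H^{-1}_{\rm loc}$.
Whenever an exponent $k\in(1,3/2)$ is considered, we also assume that
\begin{equation}\label{eq:holder}
\text{the coefficients of $R$ are locally H\"older of some exponent $>k-1$.}
\end{equation}
They are then multipliers of $H^{k-1}_{\rm loc}(X)$, locally uniformly in $t$.

Dividing $P$ by $-g^{00}$ changes neither the causal structure nor the spaces defined below.
So we assume $g^{00}=-1$.
Then $\nb P_0u-P_0\nb u$ is a combination of $u$, $\na u$ and $\na\nb u$, with coefficients controlled by the local Lipschitz norms of $g^{ij}$.
Thus there is a wave operator $\Pb$ on $S\oplus(T^*X\otimes S)$ with
\begin{equation}\label{eq:prolong}
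\Pb\,\Db u=\Db P_0u\qquad\text{for all }u\in H^2_{\rm loc}(M).
\end{equation}

\subsection{Finite energy sections}
Let $O\subset M$ be open.
We denote by $\LL^{k-1}(O)$ the space of sections $f$ with $\zeta f\in L^2(\R,H^{k-1}(X))$ for all $\zeta\in C_c^\infty(O)$.
The space $\FE^k(O,P)$ of sections of \emph{finite $k$-energy} consists of those $u$ for which $Pu\in\LL^{k-1}(O)$ and
\[
\zeta u\in C^0(\R,H^k(X))\cap C^1(\R,H^{k-1}(X))\qquad\text{for all }\zeta\in C_c^\infty(O).
\]
These are the spaces of \cite{BT} without the condition of spatially compact support.
They are Fr\'echet spaces and modules over $C^\infty(O)$.

By $\FE^k(N,P)$ and $\LL^{k-1}(N)$ we mean the spaces of restrictions from $\tilde M$ to $I^+(\Sigma)$, with the quotient topologies.
Supports of their elements are taken in $N$.

Finally, $\HH(O)$ is the space of sections with $Du,Pu\in L^2_{\rm loc}(O)$.
Likewise, $\HH(N)$ consists of the sections over $I^+(\Sigma)$ for which $Du$ and $Pu$ are square integrable on compact subsets of $N$.
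These two spaces do not depend on $R$.

\subsection{Initial data}
For a continuous section $w$ write $w_\phi(x):=w(\phi(x),x)$.
The \emph{data} of a smooth section on $\Sigma$ are $\gamma w:=(w_\phi,(\partial_tw)_\phi)$.
Following \cite{H90}, we regard them as an element of
\[
\DD^1(\Sigma):=H^1_{\rm loc}(U)\oplus L^2_{\rm loc}(U,\mu\,dx)
\]
and put $\|(u_0,u_1)\|_\Sigma^2:=\int_U(|\Db u_0|^2+\mu|u_1|^2)\,dx$.
The second component is seen only where $\Sigma$ is spacelike.
It is absent if $\Sigma$ is characteristic.

In what follows, $\eps$ and $\delta$ run through the numbers $1,\frac12,\frac14,\dots$

\begin{dfn}\label{def:data}
For compactly supported $d\in\DD^1(\Sigma)$ let
\[
\kappa_\Sigma(\eps,d):=\inf_{w}\Big(\|d-\gamma w\|_\Sigma+\eps\|\gamma Dw\|_\Sigma+\eps^{1/2}\|(Dw,P_0w)_\phi\|_{L^2(U)}\Big),
\]
where $w$ runs through $C_c^\infty(\R\times U;S)$.
For $1<k<3/2$, the space $\DD^k(\Sigma)$ consists of all $d\in\DD^1(\Sigma)$ such that
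\begin{equation}\label{eq:data}
\sum_\eps\eps^{2-2k}\kappa_\Sigma(\eps,\zeta d)^2<\infty\qquad\text{for all }\zeta\in C_c^\infty(U).
\end{equation}
\end{dfn}

The definition involves only $2$-jets of smooth sections along $\Sigma$; no equation has to be solved.
Each $\kappa_\Sigma(\eps,\cdot)$ is a seminorm bounded by $\|\cdot\|_\Sigma$, with equality for $\eps=1$.
By Fatou's lemma, the square roots of the sums \eqref{eq:data} make $\DD^k(\Sigma)$ a Fr\'echet space.
Replacing $w$ by $\zeta w$ gives $\kappa_\Sigma(\eps,\zeta d)\le C_\zeta\,\kappa_\Sigma(\eps,d)$.
For the same reason, the infimum changes only by a bounded factor if the $w$ are confined to a fixed neighborhood of $\supp d$.
Hence membership in $\DD^k(\Sigma)$ is a local property.

\subsection{Compact models}
We adapt the doubling construction of \cite{BT} so that it includes the hypersurface.

\begin{lem}\label{lem:model}
Let $\phi$ be admissible and let $V\subset X$ be open and relatively compact.
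There are a closed manifold $X'\supset V$, a wave operator $P'$ on a bundle over $M'=\R\times X'$ and an admissible function $\phi'$ on $X'$ which agree with $P$ and $\phi$ over $V$.
The operator $P'$ satisfies \eqref{eq:g}, and it satisfies \eqref{eq:holder} if $P$ does.
\end{lem}

\begin{proof}
Let $X'$ be the double of a compact smooth domain whose interior contains $\overline V$.
Double the bundle, and extend the smooth auxiliary structures from a neighborhood of $\overline V$.
Choose a cutoff function $\zeta$, supported in the interior of the domain and equal to $1$ near $\overline V$.
Choose a smooth $\eta\ge0$ which vanishes on $V$ and equals $1$ outside the interior of $\{\zeta=1\}$.
With $g_*$ the product Lorentz metric and a constant $\Lambda>0$, put
\[
g'^{ij}:=\zeta g^{ij}+(1-\zeta)g_*^{ij}-\Lambda\eta\,\delta^i_0\delta^j_0,\qquad R':=\zeta R,\qquad\phi':=\zeta\phi .
\]
Condition \eqref{eq:g} is preserved.
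The last term of $g'^{ij}$ adds $\Lambda\eta$ to $\mu$, so $\phi'$ is admissible for large $\Lambda$.
Finally divide by $-g'^{00}$.
\end{proof}

\section{The energy estimate}

For admissible $\phi$ we define the energy density and the energy on its graph by
\[
e_\phi(u):=\mu\,|(\partial_tu)_\phi|^2+g^{\alpha\beta}\langle\nb_\alpha u_\phi,\nb_\beta u_\phi\rangle+|u_\phi|^2,\qquad E_\phi(u):=\int_Xe_\phi(u)\,dx .
\]
Here $\nb$ acts on the restricted section $u_\phi$.
On compact sets, $e_\phi(u)$ is comparable to the integrand of $\|\gamma u\|^2_\Sigma$.
For constant $\phi=s$ it is comparable to $|Du(s,\cdot)|^2$.

\begin{thm}[Energy estimate]\label{thm:energy}
Let $K\subset M$ be compact.
There is $C>0$ such that
\begin{multline}\label{eq:energy}
\Big|\int_X\theta\,\big(e_\psi(u)-e_\phi(u)\big)\,dx-2\Re\int_{\{\phi<t<\psi\}}\theta\,\langle Pu,\partial_tu\rangle\Big|\\
\le C\int_{\{\phi<t<\psi\}}(\theta+|d\theta|)\,|Du|^2
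\end{multline}
for all admissible $\phi\le\psi$, all Lipschitz functions $\theta\ge0$ on $X$ and all smooth $u$ supported in $K$.
The constant depends on $P$ only through the Lipschitz norms of $g^{ij}$ and the sup norms of the coefficients of $R$ near $K$.
\end{thm}

\begin{proof}
Consider the Lipschitz vector field
\[
Q^i:=-2\Re\, g^{ij}\langle\na_ju,\partial_tu\rangle+\delta^i_0\big(g^{jl}\langle\na_ju,\na_lu\rangle+|u|^2\big).
\]
Since $\partial_t$ commutes with $\na$, we have $|\dv Q-2\Re\langle Pu,\partial_tu\rangle|\le C|Du|^2$.
On the graph of $\phi$ we have $\na u=(dt-d\phi)\otimes\partial_tu+\nb u_\phi$.
When this is inserted into $Q$, the mixed terms cancel and $(dt-d\phi)(Q)=e_\phi(u)$.
The same holds for $\psi$.
Now apply the divergence theorem to $\theta Q$ between the two graphs.
\end{proof}

Unless stated otherwise we take $\theta=1$.
Note that $e_\phi(u)=e_\psi(u)$ almost everywhere on $\{\phi=\psi\}$.

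\begin{cor}[Traces]\label{cor:trace}
\begin{enumerate}
\item The map $\gamma$ extends to a continuous map $\HH(N)\to\DD^1(\Sigma)$ which does not increase supports.
\item If $u\in\HH(M)$ vanishes on either side of an admissible graph, then its data on this graph vanish.
\item We have $\HH(O)=\FE^1(O,P)$, and \eqref{eq:energy} holds for compactly supported $u\in\HH(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $u$ be smooth and supported in a fixed compact subset of $\tilde M\cap\{a<t<b\}$.
Apply \eqref{eq:energy} to the pairs $(\phi^{a,b},b)$ and $(a,\phi^{a,b})$.
For either sign we get
\[
\|\gamma u\|_\Sigma^2\le C\int_{\{\pm(t-\phi)>0\}}\big(|Du|^2+|Pu|^2\big).
\]
Together with cutoff functions and the approximation in Lemma~\ref{lem:approx}, this gives (1) and (2).
For the level sets of $t$ the constant is uniform.
Hence the approximating sequence converges in $C^0(\R,H^1)\cap C^1(\R,L^2)$.
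All terms of \eqref{eq:energy} converge too, which proves (3).
\end{proof}

\begin{cor}[Uniqueness]\label{cor:unique}
Let $u\in\HH(N)$ and $p\in M$ be such that $\supp u\cap J^-(p)$ is compact.
If $\gamma u=0$ on $\Sigma\cap I^-(p)$ and $Pu=0$ on $N\cap I^-(p)$, then $u=0$ on $N\cap I^-(p)$.
\end{cor}

\begin{proof}
Multiply $u$ by a cutoff function equal to $1$ near $\supp u\cap J^-(p)$.
We may then assume that $u$ has compact support in $N\cap\{a<t<b\}$.
Let $\psi:=\phi_{M\setminus I^-(p)}$, so that $I^-(p)=\{t<\psi\}$, and truncate $\phi$ and $\psi$ to $[a,b]$.
Let $u_j\in C_c^\infty(\tilde M\cap\{a<t<b\})$ approximate $u$ as in Lemma~\ref{lem:approx}.
Applied to $\phi$ and $\max(\phi,\min(\psi,s))$, estimate \eqref{eq:energy} yields
\begin{multline*}
\int_{\{\phi<s<\psi\}}|Du_j(s,x)|^2dx\\
\le C\int_{\{\phi<\psi\}}e_\phi(u_j)\,dx+C\int_{\{\phi<t<\min(\psi,s)\}}\big(|Du_j|^2+|Pu_j|^2\big).
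\end{multline*}
The terms containing $e_\phi(u_j)$ and $Pu_j$ tend to zero.
By Gr\"onwall's lemma, $u_j\to0$ in $L^2(N\cap I^-(p))$.
\end{proof}

\section{The Cauchy problem on spatially compact manifolds}

In this section $X$ is compact and $\Sigma$ is the graph of an admissible function $\phi:X\to\R$.
Thus $\Sigma$ is an arbitrary Cauchy hypersurface.
We fix any $a<\min\phi-1$ and $b>\max\phi+1$ and put $Z:=[a,b]\times X$.
Cutting off in time, we can use \eqref{eq:energy} in $Z$ for all $u\in\HH(M)$.

We write $u[s]:=(u(s,\cdot),\partial_tu(s,\cdot))$.
The norm of $Y^\sigma:=H^{1+\sigma}(X)\oplus H^\sigma(X)$ is denoted by $\|\cdot\|_\sigma$.

\subsection{Data on a level set}
The next lemma is essentially contained in \cite[Sec.~3.1]{N}.

\begin{lem}\label{lem:level}
Given $\tau\in\R$, $y\in Y^0$ and $f\in\LL^0(M)$, there is a unique $u\in\HH(M)$ with $Pu=f$ and $u[\tau]=y$.
If $P=P_0$, $y\in Y^1$ and $f\in\LL^1(M)$, then $u\in H^2_{\rm loc}(M)$, $\Db u\in\HH(M)$ and $\Pb\,\Db u=\Db f$.
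With $m=0$ in the first case and $m=1$ in the second, we have for $s,\tau\in[a,b]$
\begin{equation}\label{eq:level}
\|u[s]\|_m^2\le C\Big(\|y\|_m^2+\int_a^b\|f(r)\|_{H^m}^2\,dr\Big).
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{eq:level} for $m=0$, and hence uniqueness, follow from \eqref{eq:energy} and Gr\"onwall's lemma.

For existence, mollify the coefficients, keeping $g^{00}=-1$.
The metrics converge locally uniformly.
Their first derivatives and the lower order coefficients converge almost everywhere and stay locally bounded.
Approximate $y$ and $f$ by smooth sections with compact support.
By \cite[Thm.~3.2.11]{BGP}, the resulting smooth Cauchy problems have smooth solutions $u_j$.
By \eqref{eq:level} these are bounded in $H^1_{\rm loc}$.
A weak limit $u$ satisfies $Pu=f$, as one sees by writing the principal part in divergence form.
By the equation, $\partial_t^2u_j$ is bounded in $L^2_{\rm loc}(\R,H^{-1}(X))$.
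So both components of $u_j[\tau]$ converge to those of $u[\tau]$ as distributions, and $u[\tau]=y$.

In the second case, \eqref{eq:prolong} shows in the same way that $\Db u_j$ is bounded in $H^1_{\rm loc}$.
Thus $\Db u\in H^1_{\rm loc}$, and the equation gives $u\in H^2_{\rm loc}$.
Now use \eqref{eq:prolong} for $u$, and the case $m=0$ for $\Pb$.
\end{proof}

Interpolation gives the following for $0\le\sigma\le1$.
If $u\in\HH(M)$ solves $P_0u=0$ and $u[\tau]\in Y^\sigma$ for one $\tau$, then $u\in\FE^{1+\sigma}(M,P_0)$.

If $f$ vanishes for $t<a$, let $G_+f$ be the solution of $Pu=f$ which vanishes for $t<a$.
Define $G_-$ in the same way with time reversed.
Let $\chi_\pm$ be the indicator function of $\{\pm(t-\phi)>0\}$.
As in \cite[Thm.~22]{BT} we consider
\[
T_\pm f:=G_\pm(\chi_\pm f),\qquad T:=T_++T_- .
\]
By Corollary~\ref{cor:unique}, applied to $\{t=a\}$, the section $T_+f$ vanishes on $\{t<\phi\}$.
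Similarly, $T_-f$ vanishes on $\{t>\phi\}$.
Corollary~\ref{cor:trace}(2) gives
\begin{equation}\label{eq:T}
PTf=f,\qquad\gamma T_\pm f=0 .
\end{equation}

\subsection{Data on an arbitrary Cauchy hypersurface}
We can now prove the statement proposed by H\"ormander.

\begin{thm}\label{thm:hormander}
The map $u\mapsto(\gamma u,Pu)$ is an isomorphism of Fr\'echet spaces
\[
\FE^1(M,P)\to H^1(X)\oplus L^2(X,\mu\,dx)\oplus L^2_{\rm loc}(M).
\]
\end{thm}

\begin{proof}
The map is continuous by Corollary~\ref{cor:trace}.
Apply \eqref{eq:energy} and Gr\"onwall's lemma to the pairs $(\phi,\max(\phi,s))$ and $(\min(\phi,s),\phi)$.
Since $E_s\le E_{\max(\phi,s)}+E_{\min(\phi,s)}$, we obtain
\begin{equation}\label{eq:apriori}
\sup_{s\in[a,b]}\|u[s]\|_0\le C\big(\|\gamma u\|_\Sigma+\|Pu\|_{L^2(Z)}\big).
\end{equation}
The interval $[a,b]$ can be arbitrarily large.
So the map is an isomorphism onto a closed subspace.

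For smooth $w$ and any $f$, the section $w+T(f-Pw)$ is mapped to $(\gamma w,f)$ by \eqref{eq:T}.
It remains to see that the data of smooth sections are dense.
Let $u_0,u_1$ be smooth sections over $X$, and let $\phi_j$ be smooth functions with $\phi_j\to\phi$ in $H^1(X)$.
Then $w_j:=u_0+(t-\phi_j)u_1$ satisfies
\[
\gamma w_j=(u_0+(\phi-\phi_j)u_1,\,u_1)\to(u_0,u_1).\qedhere
\]
\end{proof}

\subsection{Higher regularity}

\begin{thm}\label{thm:compact}
Let $1<k<3/2$ and assume \eqref{eq:holder}.
Then $u\mapsto(\gamma u,Pu)$ is an isomorphism $\FE^k(M,P)\to\DD^k(\Sigma)\oplus\LL^{k-1}(M)$.
\end{thm}

The proof needs three lemmas.
Put $\sigma:=k-1\in(0,\frac12)$.
For $y\in Y^0$ let $\kappa(\eps,y):=\inf_{y'\in Y^1}(\|y-y'\|_0+\eps\|y'\|_1)$.
Real interpolation of Sobolev spaces \cite{BL} gives
\begin{equation}\label{eq:interp}
\|y\|_\sigma^2\asymp\sum_\eps\eps^{-2\sigma}\kappa(\eps,y)^2 .
\end{equation}
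The function $r^{-\sigma}\min(1,r^{1/2})$ is summable over $r\in2^{\mathbb Z}$.
By Young's inequality, nonnegative sequences with $b_\eps\le\sum_\delta\min(1,(\eps/\delta)^{1/2})\,c_\delta$ therefore satisfy
\begin{equation}\label{eq:young}
\sum_\eps\eps^{-2\sigma}b_\eps^2\le C\sum_\delta\delta^{-2\sigma}c_\delta^2 .
\end{equation}
This is where $k<3/2$ is used.

Let $\Pi_\delta$ be the spectral projection of $(1+\nb^*\nb)^{1/2}$ for the interval $[\delta^{-1},2\delta^{-1})$.
For each $\delta$ we cover $X$ by balls $B_i$ of radius $\delta$ such that the doubled balls $2B_i$ have overlap bounded independently of $\delta$.

\begin{lem}\label{lem:local}
For any wave operator there is $C>0$ such that, for all $\delta$ and all $h\in L^2(Z)$,
\[
\sup_{s\in[a,b]}\|(G_+h)[s]\|_0^2\le\frac C\delta\sum_i\Big(\int_a^b\|h(r)\|_{L^2(B_i)}\,dr\Big)^2 .
\]
\end{lem}

\begin{proof}
Put $u:=G_+h$ and $\Lambda:=\int_Z|h||\partial_tu|$.
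By \eqref{eq:energy} and Gr\"onwall's lemma, $\|u[s]\|_0^2\le C\Lambda$ on $[a,b]$.
In particular, $\int_Z|Du|^2\le C\Lambda$.

Now use \eqref{eq:energy} with a function $\theta$ which equals $1$ on $B_i$, vanishes outside $2B_i$ and satisfies $0\le\theta\le1$ and $|d\theta|\le1/\delta$.
This gives
\[
m_i^2:=\sup_{s\in[a,b]}\|\partial_tu(s)\|_{L^2(B_i)}^2\le C\int_{[a,b]\times2B_i}\big(\delta^{-1}|Du|^2+|h||\partial_tu|\big).
\]
Hence $\sum_im_i^2\le C\Lambda/\delta$.
On the other hand, $\Lambda\le\sum_im_i\int_a^b\|h(r)\|_{L^2(B_i)}\,dr$.
By the Cauchy--Schwarz inequality, $\Lambda$ is bounded by the right hand side of the assertion.
\end{proof}

\begin{lem}\label{lem:cutoff}
Let $P=P_0$ and $f\in\LL^\sigma(M)$.
Then $s\mapsto(T_+f)[s]$ is continuous with values in $Y^\sigma$, and
\begin{equation}\label{eq:cutoff}
\|(T_+f)[s]\|_\sigma^2\le C\int_a^s\|f(r)\|_{H^\sigma}^2\,dr\qquad\text{for }s\in[a,b].
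\end{equation}
The same holds for $T_-$ with time reversed.
\end{lem}

\begin{proof}
The value $(T_+f)[s]$ does not depend on $f|_{\{t>s\}}$.
So it suffices to prove \eqref{eq:cutoff} with the integral over $[a,b]$, for $f$ supported in $Z$.
Put $f_\delta:=\Pi_\delta f$ and $c_\delta:=\|f_\delta\|_{L^2(Z)}$.

a) Let $h$ be supported in the layer $L_\eps:=\{0\le t-\phi\le\eps\}$ and satisfy $|h|\le|f_\delta|$.
The part of $L_\eps$ over $B_i$ has volume $\eps|B_i|$.
By the Cauchy--Schwarz inequality,
\[
\Big(\int_a^b\|h(r)\|_{L^2(B_i)}\,dr\Big)^2\le\eps\,|B_i|\int_a^b\sup_{B_i}|f_\delta(r)|^2\,dr .
\]
The rescaled Sobolev inequality on $2B_i$ gives
\[
\sum_i|B_i|\sup_{B_i}|f_\delta(r)|^2\le C\sum_{m=0}^n\delta^{2m}\|f_\delta(r)\|_{H^m}^2\le C\|f_\delta(r)\|^2_{L^2}.
\]
Thus Lemma~\ref{lem:local} yields, both for $P_0$ and for $\Pb$,
\begin{equation}\label{eq:layer}
\|(G_+h)[s]\|_0\le C(\eps/\delta)^{1/2}c_\delta .
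\end{equation}

b) Let $\eps\le\delta$ and $\chi_\eps:=\min(1,\max(0,(t-\phi)/\eps))$.
Split $T_+f_\delta=v+v'$ with $v:=G_+((\chi_+-\chi_\eps)f_\delta)$ and $v':=G_+(\chi_\eps f_\delta)$.
Estimate \eqref{eq:layer} applies to $v$.
By Lemma~\ref{lem:level},
\[
\Pb\,\Db v'=\chi_\eps\Db f_\delta+(0,\nb\chi_\eps\otimes f_\delta).
\]
The first term has $L^2$-norm at most $Cc_\delta/\delta$.
The second is supported in $L_\eps$ and bounded by $C|f_\delta|/\eps$.
By \eqref{eq:level} and \eqref{eq:layer},
\[
\eps\|v'[s]\|_1\le C\big(\eps/\delta+(\eps/\delta)^{1/2}\big)c_\delta .
\]
For $\eps>\delta$ we just use $\|(T_+f_\delta)[s]\|_0\le Cc_\delta$.
In all cases
\[
\kappa\big(\eps,(T_+f_\delta)[s]\big)\le C\min\big(1,(\eps/\delta)^{1/2}\big)\,c_\delta .
\]
Summing over $\delta$ and using \eqref{eq:interp} and \eqref{eq:young} proves the estimate.

c) Each $(T_+f_\delta)[\cdot]$ is continuous in $Y^0$ and, by b), bounded in $Y^{\sigma'}$ for $\sigma<\sigma'<\frac12$.
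So it is continuous in $Y^\sigma$.
By the estimate, the sum over $\delta$ converges uniformly in $Y^\sigma$.
\end{proof}

\begin{lem}\label{lem:data}
Let $u\in\HH(M)$ solve $P_0u=0$.
Then $u[b]\in Y^\sigma$ if and only if $\gamma u\in\DD^k(\Sigma)$.
\end{lem}

\begin{proof}
a) For the ``if'' part it suffices, by \eqref{eq:interp}, to show that
\begin{equation}\label{eq:kappa}
\kappa(\eps,u[b])\le C\kappa_\Sigma(\eps,\gamma u).
\end{equation}
Let $w$ be smooth.
Put $h:=(P_0w)_\phi$ and
\[
F(t,x):=\max\big(0,1-|t-\phi(x)|/\eps\big)\,h(x),\qquad v:=w+T(F-P_0w).
\]
Then $P_0v=F$ and $\gamma v=\gamma w$.
By \eqref{eq:apriori},
\begin{equation}\label{eq:near}
\|(u-v)[b]\|_0\le C\big(\|\gamma u-\gamma w\|_\Sigma+\eps^{1/2}\|h\|_{L^2}\big).
\end{equation}

The section $F-P_0w$ is locally Lipschitz and vanishes on $\Sigma$.
Hence the sections $\chi_\pm(F-P_0w)$ are locally Lipschitz as well.
By Lemma~\ref{lem:level}, $\Db T_\pm(F-P_0w)$ lies in $\HH(M)$.
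It vanishes on one side of $\Sigma$, so its data vanish.
Therefore
\[
\Db v\in\HH(M),\qquad\gamma\Db v=\gamma\Db w,\qquad\Pb\,\Db v=\Db F .
\]

We want to estimate $\Db v$ without differentiating $h$.
Let $s\in[a,b]$, $\psi:=\max(\phi,s)$ and $\Omega:=\{\phi<t<\psi\}$.
For a smooth section $\omega$ of $T^*X\otimes S$ write $\dv\omega:=\nb^\alpha\omega_\alpha$.
Consider the vector field with time component $-\langle F,\dv\omega\rangle$ and spatial components $\langle F,\partial_t\omega^\alpha\rangle$.
By the chain rule, its flux density through the graph of $\psi$ is $-\langle F_\psi,\dv(\omega_\psi)\rangle$.
The divergence theorem gives
\[
\int_\Omega\langle\nb F,\partial_t\omega\rangle=\int_\Omega\langle\partial_tF,\dv\omega\rangle-\int_X\langle F_\psi,\dv(\omega_\psi)\rangle+\int_X\langle F_\phi,\dv(\omega_\phi)\rangle .
\]
By Lemma~\ref{lem:approx} and Corollary~\ref{cor:trace}, this remains true for $\omega=\nb v$.
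We insert it into \eqref{eq:energy} for $\Pb$ and $\Db v$.
Since $|F|\le|h|$ and $\|\partial_tF\|_{L^2}^2\le2\eps^{-1}\|h\|_{L^2}^2$, we find
\[
E_\psi(\Db v)\le C\Big(E_\phi(\Db w)+\eps^{-1}\|h\|_{L^2}^2+\|h\|_{L^2}E_\psi(\Db v)^{1/2}+\int_\Omega|D\Db v|^2\Big).
\]
The third term can be absorbed.
The last one is at most $C\int_a^sE_{\max(\phi,r)}(\Db v)\,dr$.
Gr\"onwall's lemma gives
\[
\|v[b]\|_1\le C\big(\|\gamma Dw\|_\Sigma+\eps^{-1/2}\|h\|_{L^2}\big).
\]
Combining this with \eqref{eq:near} and taking the infimum over $w$ proves \eqref{eq:kappa}.

b) Conversely, let $y:=u[b]\in Y^\sigma$ and $c_\delta:=\|\Pi_\delta y\|_0$.
Let $u_\delta$ solve $P_0u_\delta=0$ with $u_\delta[b]=\Pi_\delta y$.
By \eqref{eq:level} and the equation,
\[
\|u_\delta\|_{H^1(Z)}\le Cc_\delta,\qquad\|u_\delta\|_{H^2(Z)}\le Cc_\delta/\delta .
\]
The commutator of $D$ and $P_0$ has order two and locally bounded coefficients.
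Hence $Du_\delta\in\HH(M)$, and the trace estimate gives $\|\gamma Du_\delta\|_\Sigma\le Cc_\delta/\delta$.
Integration along the lines $\R\times\{x\}$ shows that
\begin{equation}\label{eq:L2trace}
\|v_\phi\|_{L^2(X)}^2\le C\|v\|_{L^2(Z)}\|v\|_{H^1(Z)}\qquad\text{for }v\in H^1(Z).
\end{equation}
Thus $\|(Du_\delta)_\phi\|_{L^2}\le C\delta^{-1/2}c_\delta$.

By Lemma~\ref{lem:approx} there are smooth $w_j$ with $Dw_j\to Du_\delta$ in $\HH(M)$.
Then $P_0w_j\to0$ in $H^1(Z)$, so $(P_0w_j)_\phi\to0$ in $L^2(X)$ by \eqref{eq:L2trace}.
In Definition~\ref{def:data} we use the $w_j$ if $\eps\le\delta$, and $w=0$ otherwise.
This gives
\[
\kappa_\Sigma(\eps,\gamma u_\delta)\le C\min\big(1,(\eps/\delta)^{1/2}\big)\,c_\delta .
\]
Since $\gamma u=\sum_\delta\gamma u_\delta$ in $\DD^1(\Sigma)$, inequality \eqref{eq:young} shows that $\gamma u\in\DD^k(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
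Let $T_\pm$ refer to $P_0$.
Suppose that $u\in\HH(M)$ and $f:=P_0u\in\LL^\sigma(M)$.
Then $Tf\in\FE^k(M,P_0)$ by Lemma~\ref{lem:cutoff}, and $u-Tf$ is a homogeneous solution with data $\gamma u$.
By Lemma~\ref{lem:data}, $u$ lies in $\FE^k(M,P_0)$ if and only if $\gamma u\in\DD^k(\Sigma)$.
With Theorem~\ref{thm:hormander}, this proves bijectivity for $P_0$.

By \eqref{eq:holder} we have $\|(Rv)(s)\|_{H^\sigma}\le C\|v[s]\|_\sigma$ for $s\in[a,b]$.
Hence $\FE^k(M,P)=\FE^k(M,P_0)$, and the map for $P$ is well defined.
It is injective by Theorem~\ref{thm:hormander}.
Given $d$ and $f$, let $u^0\in\FE^k(M,P_0)$ solve $P_0u^0=f$ and $\gamma u^0=d$, and put
\[
u^\pm:=\sum_{m\ge1}(-T_\pm R)^mu^0 .
\]
By \eqref{eq:cutoff}, the squared norm of the $m$-th term in $C^0([a,b],Y^\sigma)$ is $O(C^m/m!)$, so both series converge.
The section $u^\pm$ vanishes where $\chi_\pm$ does, and $P_0u^\pm=-\chi_\pm Ru^0-Ru^\pm$.
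Thus $u:=u^0+u^++u^-$ lies in $\FE^k(M,P)$ and satisfies $Pu=f$ and $\gamma u=d$.

The map is continuous for the weaker topologies of the case $k=1$.
The closed graph and open mapping theorems finish the proof.
\end{proof}

\section{The Goursat problem}

We return to an arbitrary globally hyperbolic manifold with locally Lipschitz metric.

\subsection{Well-posedness}

\begin{thm}\label{thm:main}
Let $\Sigma$ be any partial Cauchy hypersurface and $N=J^+(\Sigma)$.
Let $1\le k<3/2$, and assume \eqref{eq:holder} if $k>1$.
Then
\begin{equation}\label{eq:main}
\FE^k(N,P)\to\DD^k(\Sigma)\oplus\LL^{k-1}(N),\qquad u\mapsto(\gamma u,Pu),
\end{equation}
is continuous.
For every past compact $A\subset N$ with $J^+(A)=A$, it restricts to an isomorphism between the subspaces of elements supported in $A$.
In particular, \eqref{eq:main} is an isomorphism if $J^+(\Sigma)$ is past compact.
\end{thm}

\begin{proof}
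a) Let $u\in\FE^k(\tilde M,P)$ and $\zeta\in C_c^\infty(U)$.
Choose an open set $V\supset\supp\zeta$, relatively compact in $U$, and $a,b$ with $a<\phi<b$ on $V$.
Apply Lemma~\ref{lem:model} to $\phi^{a,b}$ and $V$.
Then $\zeta u$ is a section of finite $k$-energy on the model.
By Theorems~\ref{thm:hormander} and~\ref{thm:compact} and the locality of $\DD^k$, we have $\zeta\gamma u\in\DD^k(\Sigma)$.
So \eqref{eq:main} is well defined.
It is continuous by Corollary~\ref{cor:trace} and the closed graph theorem.
On sections supported in $A$ it is injective by Corollary~\ref{cor:unique}.

b) Let $d\in\DD^k(\Sigma)$ and $f\in\LL^{k-1}(N)$ be supported in a compact set $K\subset N$.
We construct a solution supported in $J^+(K)$.

Choose $a,b$ with $K\subset\{a<t<b\}$.
Let $V\subset X$ be a relatively compact open neighborhood of the projection of $J^+(K)\cap\{t\le b\}$.
Take a model for $\phi^{a,b}$ and $V$, with hypersurface $\Sigma'$ and future $N'$.
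In the open set $O:=\tilde M\cap((a,b)\times V)$, the sets $\Sigma'$ and $N'$ coincide with $\Sigma$ and $N$.
A future-directed causal curve from $K$ cannot leave $O$ before time $b$.
So $J^+(K)\cap\{t<b\}$ is the same in both manifolds.

Extend $d$ by zero to $\Sigma'$.
Choose an extension of $f$ in $\LL^{k-1}$ with compact support in $O$.
Theorem~\ref{thm:hormander} or~\ref{thm:compact} gives a solution $u'\in\FE^k(M',P')$.
Every point outside the closed set $J^+(K)$ lies in some $I^-(p)$ which is disjoint from $K$.
By Corollary~\ref{cor:unique}, $u'|_{N'}$ is supported in $J^+(K)$.
Extending $u'|_{N\cap O}$ by zero therefore gives a solution on $N\cap\{t<b\}$.

By Corollary~\ref{cor:unique}, applied after a cutoff in time, the solutions for different $b$ agree where both are defined.
They define a solution $u$ on $N$ with support in $J^+(K)$.
Near each point of $N$ it is the restriction of a section of finite $k$-energy.
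A partition of unity on $\tilde M$ shows that $u\in\FE^k(N,P)$.

c) Let $d$ and $f$ be supported in $A$.
Using locally finite partitions of unity on $U$ and $\tilde M$, write $(d,f)$ as a sum of pieces with compact supports $K_j\subset A$.
Each compact set $A\cap J^-(p)$ meets only finitely many $K_j$.
Hence the family of sets $J^+(K_j)$ is locally finite.
The sum of the solutions from b) is a solution supported in $A$.
The inverse map is continuous by the open mapping theorem.
\end{proof}

\begin{cor}\label{cor:goursat}
In the situation of Theorem~\ref{thm:main}, let $\Sigma$ be characteristic and let $N$ be past compact.
For $u_0\in\DD^k(\Sigma)$ and $f\in\LL^{k-1}(N)$ there is a unique $u\in\FE^k(N,P)$ with $u|_\Sigma=u_0$ and $Pu=f$.
It depends continuously on $(u_0,f)$ and is supported in $J^+(\supp u_0\cup\supp f)$.
Moreover,
\[
\DD^1(\Sigma)=H^1_{\rm loc}(U)\qquad\text{and}\qquad\DD^k(\Sigma)\supset H^{2k-1}_{\rm loc}(U).
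\]
\end{cor}

\begin{proof}
The statement on the support follows from part c) of the previous proof.
Only the last inclusion remains to be shown.
In Definition~\ref{def:data} take $w(t,x)=v(x)$ near $\Sigma$, with $v$ smooth and supported in a fixed compact neighborhood of $\supp\zeta$.
This gives
\[
\kappa_\Sigma(\eps,\zeta u_0)\le C\inf_v\big(\|\zeta u_0-v\|_{H^1}+\eps^{1/2}\|v\|_{H^2}\big).
\]
Now use $(H^1,H^2)_{2k-2,2}=H^{2k-1}$.
\end{proof}

\begin{rem}
Let $N$ be past compact, and let the data and $f$ be supported in $J^+(K)\cup J^-(K)$ with $K$ compact.
Then $u$ is supported in the future of the compact set $K\cup(N\cap J^-(K))$.
Using a cutoff function, it extends to a finite energy section on $M$ with spatially compact support.
So we recover \cite[Thm.~23]{BT}.
We also see that the space of restrictions called $H^1_c(\Sigma)$ there consists exactly of the sections in $H^1_{\rm loc}(\Sigma)$ whose support is spatially compact in $M$.
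\end{rem}

\subsection{The range of exponents}
In the next two examples $M$ is two-dimensional Minkowski space and $P=\partial_t^2-\partial_x^2$, so that $\FE^k$ is defined for all $k\in\R$.
The hypersurface $\Sigma$ is the graph of a periodic Lipschitz function with $|\phi'|=1$ almost everywhere.
Thus it is a characteristic Cauchy hypersurface with past compact future.
Taking products with flat tori gives examples in all dimensions.

\begin{ex}[No uniqueness for $k<1$]\label{ex:low}
Consider the symmetric Cantor set in $[0,1]$ whose $m$-th generation consists of $2^m$ intervals of length $\ell_m=2^{-m}/(m+1)$.
It has measure zero.
Let $h$ be its Cantor function, extended to $\R$ by $h(y+1)=h(y)+1$.
If $|y-y'|\le\ell_m$, then $|h(y)-h(y')|\le3\cdot2^{-m}$.
So $h$ is locally H\"older continuous of every exponent less than $1$.

The map $y\mapsto x=(y+h(y))/2$ is a homeomorphism of $\R$ with Lipschitz inverse $y(x)$.
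We have $y'=2$ on the preimage of the gaps of the Cantor set and their integer translates.
The remaining points form the preimage of a null set, so $y'=0$ almost everywhere there.
Hence $\phi(x):=x-y(x)$ is periodic with $|\phi'|=1$ almost everywhere.
Its graph is
\[
\Sigma=\{(t,x)\mid x+t=h(x-t)\}.
\]
For $0\ne v\in C_c^\infty(\R)$ put
\[
u(t,x):=v(x+t)-v\big(h(x-t)\big).
\]
This is a continuous solution of $Pu=0$ with spatially compact support, and it vanishes at every point of $\Sigma$.
Since $v\circ h\in H^k(\R)$ for all $k<1$, we have $u\in\FE^k(M,P)$ for all $k<1$.
But $u$ does not vanish on $J^+(\Sigma)$, because the two summands have disjoint supports for large $t$.
\end{ex}

\begin{ex}[No existence for $k\ge3/2$]\label{ex:high}
Let $\phi(x):=-\operatorname{dist}(x,4\mathbb Z)$.
Let $f\ge0$ be smooth, with compact support in $\{|t|+|x|<1\}$ and $f(0,0)>0$.
The only solution in $\FE^1(N,P)$ of $Pu=f$, $u|_\Sigma=0$ is the retarded solution with source $\chi_+f$.
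For $v:=(\partial_t-\partial_x)u$ we get
\[
v(1,1+y)=\int_{-\infty}^1(\chi_+f)(s,y+s)\,ds .
\]
On the support of $f$, the factor $\chi_+(s,y+s)$ equals $1$ precisely if $s>-|y+s|$.
For $y<0$ this holds for all $s$.
For $y>0$ it holds only for $s>-y/2$.
So near the point $(1,1)\in I^+(\Sigma)$, the function $v(1,\cdot)$ is piecewise smooth with a jump of size $\int_{-\infty}^0f(s,s)\,ds>0$.
It is not in $H^{1/2}_{\rm loc}$.
Thus there is no solution in $\FE^k(N,P)$ for any $k\ge3/2$, although the data vanish and $f$ is smooth.
\end{ex}

\subsection{Necessity of past compactness}
An example in \cite{BT} shows that uniqueness may fail when $J^+(\Sigma)$ is not past compact.
For smooth metrics, well-posedness always fails in this case.

\begin{thm}\label{thm:necessary}
In the situation of Theorem~\ref{thm:main}, let $g$ be smooth.
Then \eqref{eq:main} is bijective if and only if $J^+(\Sigma)$ is past compact.
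\end{thm}

\begin{proof}
One direction is part of Theorem~\ref{thm:main}.
Suppose that \eqref{eq:main} is bijective.
We show that all sets $N\cap J^-(p)$ are compact, which also implies that $N$ is closed.
We may assume that $S$ is complex.
For $f\in L^2$ with compact support in $I^+(\Sigma)$, let $Gf$ be the solution with zero data and support in $J^+(\supp f)$ given by Theorem~\ref{thm:main}.

a) Assume that $N\cap J^-(p)$ is not compact.
Choose $p'\in I^+(p)$, a timelike curve $c$ from $\Sigma$ to $p'$ and a compact neighborhood $K$ of $c$ in $N$.
By the open mapping theorem, the inverse of \eqref{eq:main} is continuous.
So $\|Gf\|_{L^2(K)}$ is bounded, for smooth $f$, by a single seminorm of $f$.
Hence there is a compact set $K'$ with $K\subset K'\subset N$ such that
\begin{equation}\label{eq:shadow}
Gf=0\text{ on }K\quad\text{whenever}\quad\supp f\cap K'=\emptyset .
\end{equation}
By approximation, this holds for $f\in L^2$ too.

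The set $N\cap J^-(p)$ is closed in $N$, so it is not contained in $K'$.
Moving one of its points slightly to the future, we find $q\in I^+(\Sigma)\cap I^-(p')$ with $q\notin K'$.
The curve $c$ starts outside $J^+(q)$ and ends in $I^+(q)$.
So it contains a point $r\in J^+(q)\setminus I^+(q)$.
There is a lightlike geodesic from $q$ to $r$ without conjugate points of $q$ before $r$ \cite[Ch.~10]{ON}.
It lies in $I^+(\Sigma)$.
Let $\ell$ be a compact segment of it, containing neither $q$ nor $r$, which starts outside $K'$ and ends in the interior of $K$.

b) Let $q(s)$ be a timelike curve with $q(0)=q$.
Consider the map $(s,v)\mapsto\exp_{q(s)}v$, where $v$ is lightlike.
Along $\ell$, its differential in $v$ is injective with image $\dot\ell^\perp$.
Its derivative in $s$ is a Jacobi field whose scalar product with $\dot\ell$ is a nonzero constant.
So the map restricts to a diffeomorphism onto a neighborhood of $\ell$.
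There $s$ defines a smooth function $\rho$ with lightlike level sets, and $\operatorname{grad}_g\rho$ is nonzero, lightlike and tangent to $\ell$.

Multiply $\rho$ by a suitable constant and choose flow box coordinates $(y_0,y')\in[0,1]\times B$ in $I^+(\Sigma)$.
We arrange that $\ell=\{y'=0\}$ and that $\operatorname{grad}_g\rho=\partial/\partial y_0$ is future-directed.
In a trivialization of $S$ we have, for $\lambda\in\R$,
\[
P(e^{i\lambda\rho}w)=e^{i\lambda\rho}(i\lambda\,\mathcal Tw+Pw),\qquad\mathcal T=-2\,\partial/\partial y_0+\beta,
\]
with a bounded measurable matrix function $\beta$.

If $\eta>0$ and then $B$ are chosen small enough, the following holds.
The set $\{y_0\le\eta\}$ is disjoint from $K'$.
The set $W:=\{1-3\eta<y_0<1-2\eta\}$ lies in $K$.
All values of $t$ on $W$ are smaller than those on $\{y_0\ge1-\eta\}$.

c) Solve $\mathcal Tw_0=0$ along the $y_0$-lines with a constant nonzero initial value.
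Let $w:=\zeta_0(y_0)\zeta_1(y')w_0$, where $\zeta_0\in C_c^\infty((0,1))$ equals $1$ on $[\eta,1-\eta]$ and $0\ne\zeta_1\in C_c^\infty(B)$.
Then $\mathcal Tw$ is bounded and supported in $\{y_0\le\eta\}\cup\{y_0\ge1-\eta\}$.
Using \eqref{eq:shadow} for the first part and causality for the second, we get
\[
G(e^{i\lambda\rho}\mathcal Tw)=0\quad\text{on }W\text{ for all }\lambda .
\]
Mollification gives smooth $w_j$ with $w_j\to w$ and $\mathcal Tw_j\to\mathcal Tw$ in $L^2$.
Choose $\lambda_j\to\infty$ with $\lambda_j^{-1}\|w_j\|_{H^2}\to0$ and put $u_j:=\lambda_j^{-1}e^{i\lambda_j\rho}w_j$.
Then $Pu_j-ie^{i\lambda_j\rho}\mathcal Tw\to0$ in $L^2$, with supports in a fixed compact set.
Since $u_j=GPu_j$, it follows that $u_j\to0$ in $H^1(W)$.
But $\|\na u_j\|_{L^2(W)}\to\|d\rho\otimes w\|_{L^2(W)}>0$, a contradiction.
\end{proof}

\section*{Appendix. Approximation up to a Lipschitz boundary}

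We use Friedrichs' lemma in the following form \cite[Lem.~17.1.5]{H85}.
Let $\rho\in C_c^\infty(\R^{n+1})$ and $\rho_\eps:=\eps^{-n-1}\rho(\cdot/\eps)$.
If $c$ is a Lipschitz function and $v\in L^2(\R^{n+1})$, then
\begin{equation}\label{eq:friedrichs}
c\,\partial_i(\rho_\eps*v)-\rho_\eps*(c\,\partial_iv)\to0\quad\text{in }L^2\text{ as }\eps\to0 .
\end{equation}

\begin{lem}\label{lem:approx}
Let $u\in\HH(N)$ have compact support.
Then there are $u_j\in C_c^\infty(M)$, supported in any prescribed neighborhood of $\supp u$, with $Du_j\to Du$ and $Pu_j\to Pu$ in $L^2(N)$.
The same holds with $M$ in place of $N$.
In that case, if $Du\in\HH(M)$, one can also achieve $Du_j\to Du$ in $\HH(M)$.
\end{lem}

\begin{proof}
By a partition of unity we may work in a product chart over which $S$ is trivial.
Lower order terms are continuous from $H^1$ to $L^2$, so we may replace $P$ by $g^{il}\partial_i\partial_l$.
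Choose $\rho$ with integral $1$.
In a chart around a point of $\Sigma$, let $L$ be a Lipschitz constant of $\phi$ and take $\supp\rho\subset\{t<-(L+1)|x|\}$.
Then the value of $\rho_\eps*v$ at a point of $N$ depends only on the restriction of $v$ to $I^+(\Sigma)$.

Extend $u$, $v_l:=\partial_lu$ and $f:=g^{il}\partial_i\partial_lu$ from $I^+(\Sigma)$ by zero, and put $u_\eps:=\rho_\eps*u$.
On $N$ we have $\partial_lu_\eps=\rho_\eps*v_l$ and
\[
g^{il}\partial_i\partial_lu_\eps=\rho_\eps*f+\big(g^{il}\partial_i(\rho_\eps*v_l)-\rho_\eps*(g^{il}\partial_iv_l)\big).
\]
By \eqref{eq:friedrichs}, the right hand side tends to $f$ in $L^2$.
In charts away from $\Sigma$, and for $\HH(M)$, the same computation applies with any $\rho$.
The last assertion follows because convolution commutes with $\partial_l$.
\end{proof}

\end{document}
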